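\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\mf}{\operatorname{mf}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{remark}[defi]{Remark}
\newtheorem*{thm*}{Theorem}

\title{A short proof that all Morita Frobenius numbers occur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eisele and Livesey that, in every positive characteristic, each positive integer is the Morita Frobenius number of a block of a finite group. We use new blocks, whose Frobenius twists can be told apart by a four-dimensional quotient of the basic algebra.
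\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of prime characteristic $\ell$. Given a finite-dimensional $k$-algebra $A$, one obtains a second $k$-algebra with the same underlying ring by letting $\lambda\in k$ act as multiplication by $\lambda^{\ell^{-m}}$. This is the Frobenius twist $A^{(\ell^m)}$. The following invariant is due to Kessar~\cite{Ke}.

\begin{defi}
The least $m\geq 1$ for which there is a $k$-linear Morita equivalence between $A$ and $A^{(\ell^m)}$ is called the \emph{Morita Frobenius number} $\mf(A)$.
\end{defi}

If $B$ is a block of a finite group algebra $kG$, then raising coefficients to the power $\ell^m$ identifies $B^{(\ell^m)}$ with a block of $kG$. To compute $\mf(B)$ one therefore has to tell Galois conjugate blocks apart. Benson and Kessar~\cite{BK} were the first to do so. They found blocks with $\mf(B)=2$ and asked whether a single bound holds for all blocks \cite[Question~6.2]{BK}. The bound two holds when the defect group is normal and abelian and the inertial quotient is abelian~\cite{BKL}, and the bound four holds for quasi-simple groups~\cite{FK}. However, Livesey~\cite{Li} showed that the analogous invariant over a complete discrete valuation ring $\OO$ is unbounded, and Eisele and Livesey~\cite{EL} then settled the original question.

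\begin{thm*}[Eisele--Livesey]
For every prime $\ell$ and every integer $n\geq 1$ there are a finite group $G$ and a block $B$ of $kG$ with $\mf(B)=n$.
\end{thm*}

Our purpose is to give a simpler proof (see Theorem~\ref{thm:main}). The argument of \cite{EL} describes a block, up to Morita equivalence, as a twisted tensor product. It then normalises an arbitrary isomorphism between two such algebras on idempotents and arrows, and recovers a root of unity modulo the fifth power of the radical. We choose different groups, for which none of this is needed. Our blocks $B(q)$ depend on a root of unity $q$. Three numerical conditions single out certain simple modules $S$, and for each of these the modules having no composition factor other than $S$ form the module category of the four-dimensional algebra
\[
\Lambda_q=k\langle x,y\rangle/(x^2,\ y^2,\ xy-qyx).
\]
This algebra determines $q$ up to inversion, and the theorem follows. What makes the examples work is that Galois groups of finite fields act on their characters by rotating digits in base $\ell$. As in \cite{EL}, the defect groups are elementary abelian and the inertial quotients are metabelian.

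Several ingredients are borrowed. Letting a Heisenberg group act on a direct product of two groups is the idea of \cite{Li}, and so is the symmetry interchanging the factors. The use of extensions to recognise simple modules, and the final choice of a root of unity of order $\ell^n+1$, follow \cite{EL}. Distinguishing Frobenius twists by the parameters of a quantum complete intersection goes back to \cite{BK}. Our $q$-commuting elements are products of radical generators with group elements, as in \cite{BKL}.

Interest in $\mf(B)$ stems from Donovan's conjecture, which by \cite{Ke} amounts to bounding both $\mf(B)$ and the Cartan invariants in terms of the defect group. A proof of that conjecture has been announced in \cite{OA}. We make no use of it, and our defect groups grow with $n$.

The blocks are defined in \S\ref{sec:setup}. The relevant simple modules are found in \S\ref{sec:simples}, the algebra $\Lambda_q$ is attached to them in \S\ref{sec:lambda}, and the theorem is deduced in \S\ref{sec:morita}.

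\subsection*{Notation}
Modules are finite-dimensional left modules, Morita equivalences are $k$-linear, and $J(-)$ denotes the Jacobson radical. Sums over simple modules run over isomorphism classes.

\section{Setup}\label{sec:setup}

Fix an integer $r\geq 3$ prime to $\ell$, and let $F\subset k$ be the field with $\ell^r$ elements. Let $D_0$ be the additive group $F^{\ell-1}$ and put $N=D_0\rtimes F^\times$, where $t\in F^\times$ acts by
\[
(d_1,d_2,\ldots,d_{\ell-1})\longmapsto (td_1,t^2d_2,\ldots,t^{\ell-1}d_{\ell-1}).
\]
The Frobenius automorphism of $F$, applied to $t$ and to each $d_c$, defines an automorphism $f$ of $N$ of order $r$. We extend $f$ linearly to $A=kN$. Let
\[
H=\langle g_1,g_2,z \mid g_1^r=g_2^r=z^r=1,\ z\text{ central},\ g_1g_2=zg_2g_1\rangle
\]
be the Heisenberg group of order $r^3$, and put
\[
G=(N\times N)\rtimes H,
\]
where $g_i^{-1}ug_i=f(u)$ for $u$ in the $i$th copy of $N$, and $g_i$ centralises the other copy. We need the subgroups
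\[
D=D_0\times D_0,\qquad P=F^\times\times F^\times,\qquad E=P\rtimes H,\qquad Z=\langle z\rangle.
\]
Then $G=D\rtimes E$ and $E$ is an $\ell'$-group. Since $F^\times\rtimes\langle f\rangle$ acts faithfully on the first coordinate of $D_0$, we have $C_G(D)=D\times Z$. Block idempotents are supported on the centraliser of any normal $\ell$-subgroup, so those of $kG$ are the primitive idempotents of $kZ$.

\begin{defi}
For a primitive $r$th root of unity $q\in k$, let $B(q)$ be the block of $kG$ on which $z$ acts as $q$. Thus
\begin{equation}\label{eq:crossed}
B(q)=\bigoplus_{0\leq a,b<r} g_1^ag_2^b\,(A\otimes_k A),\qquad g_1g_2=qg_2g_1.
\end{equation}
\end{defi}

The characters of $F^\times$ are the maps $t\mapsto t^\mu\in k$ for $\mu\in X=\Z/(\ell^r-1)\Z$. We identify them with the elements of $X$, and those of $P$ with the elements of $X^2$. The characters occurring in a module are called its \emph{weights}. The orbit of $\mu\in X$ always means its orbit under multiplication by $\ell$, and $\mu$ is \emph{regular} if this orbit has $r$ elements.

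Represent the elements of $X$ by $0,\ldots,\ell^r-2$, written with $r$ digits in base $\ell$. Multiplication by $\ell$ rotates the digits. Let
\[
W=\{c\ell^j \mid 1\leq c<\ell,\ 0\leq j<r\}\subset X
\]
be the set of elements with exactly one non-zero digit. It is a union of regular orbits. The eigenvalues of $t\in F^\times$ on $k\otimes_{\F_\ell}F$ are the $t^{\ell^j}$, so the weights of
\[
J(kD_0)/J^2(kD_0)\cong k\otimes_{\F_\ell}D_0
\]
are the elements of $W$, each with multiplicity one.

\begin{lemma}\label{lem:digits}
\begin{enumerate}
\item Let $1\leq c<\ell$ and $0\leq a<r$. Then $(\ell^a-1)c\in W$ if and only if $a=c=1$.
\item Multiplication by $\ell-1$ is injective on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $0\notin W$. For $a\geq 1$ the digits of $(\ell^a-1)c$, lowest first, are
\[
\ell-c,\ \underbrace{\ell-1,\ \ldots,\ \ell-1}_{a-1},\ c-1,
\]
followed by zeros. This gives (1). It also shows that $(\ell-1)c\ell^j$ has the digits $\ell-c$ and $c-1$ in positions $j$ and $j+1$ modulo $r$, and zeros elsewhere. As $r\geq 3$, position $j$ is the only one in which a non-zero digit cyclically follows a zero. This determines $j$, and then $c$.
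\end{proof}

\section{Simple modules and extensions}\label{sec:simples}

Write $B=B(q)$. The simple $B$-modules are the simple $kE$-modules $T$ on which $z$ acts as $q$. The projective cover of $T$ is $kG\otimes_{kE}T=kD\otimes_k T$. Its second radical layer is $V\otimes_k T$, where $V=J(kD)/J^2(kD)$ has the weights $(w,0)$ and $(0,w)$ for $w\in W$, each once.

The next lemma rests on a well-known property of normal defect groups (compare \cite{KW}).

\begin{lemma}\label{lem:dim}
A simple $B(q)$-module and its image under a Morita equivalence with $B(q')$ have the same dimension.
\end{lemma}

\begin{proof}
The projective cover of $T$ has dimension $|D|\dim T$, so $(\dim T)_T$ is a positive eigenvector of the Cartan matrix of $B(q)$. If $T\mapsto T'$ under the equivalence, then the same holds for $(\dim T')_T$. The Cartan matrix of a block is non-negative and irreducible, so by the Perron--Frobenius theorem its positive eigenvectors are proportional. Finally, $\sum_T(\dim T)^2=|E|/r=\sum_T(\dim T')^2$.
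\end{proof}

By this lemma, Morita equivalences between our blocks preserve the following property.

\begin{defi}
For a simple $B$-module $S$ put $\nu(S)=\sum_T\dim\Ext^1_B(T,S)$, where $T$ runs over the simple $B$-modules of dimension $r$. We call $S$ \emph{special} if
\[
\dim S=r^2,\qquad \nu(S)=2r\qquad\text{and}\qquad \dim\Ext_B^1(S,S)=2.
\]
\end{defi}

For $\phi=(\phi_1,\phi_2)\in X^2$ let $M(\phi)$ be the $kE$-module induced from the linear character of $P\times Z$ given by $\phi$ and $z\mapsto q$. Since $g_i$ multiplies the $i$th coordinate of a weight by $\ell$, this module has a basis of $r^2$ vectors of weights $(\ell^a\phi_1,\ell^b\phi_2)$, where $0\leq a,b<r$. Replacing $\phi$ by any of these weights does not change its isomorphism class. If $U$ is a $kE$-module on which $z$ acts as $q$, and $U_\phi$ is its $\phi$-weight space, then Frobenius reciprocity gives
\begin{equation}\label{eq:frob}
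\Hom_{kE}(M(\phi),U)\cong U_\phi.
\end{equation}
Hence every simple $B$-module is a summand of some $M(\phi)$, and $M(\phi)$ is simple precisely when $\phi_1$ and $\phi_2$ are regular.

\begin{prop}\label{prop:special}
The special modules are exactly the $M(\phi)$ with
\begin{equation}\label{eq:special}
(\ell-1)\phi_1=(\ell-1)\phi_2=\ell-1.
\end{equation}
In particular, $M(1,1)$ is special.
\end{prop}

\begin{proof}
Condition \eqref{eq:special} implies $(\ell^a-1)\phi_i=\ell^a-1$ for all $a$, so it forces $\phi_1$ and $\phi_2$ to be regular. We therefore only need to consider the simple modules of dimension $r^2$, that is, $S=M(\phi)$ with $\phi_1$ and $\phi_2$ regular. For $T$ simple, $\dim\Ext_B^1(T,S)$ is the multiplicity of $S$ in $V\otimes_kT$. By \eqref{eq:frob},
\begin{equation}\label{eq:ext}
\dim\Ext^1_B(T,S)=\sum_{w\in W}\left(\dim T_{(\phi_1-w,\phi_2)}+\dim T_{(\phi_1,\phi_2-w)}\right).
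\end{equation}

Let $\psi=(\phi_1-w,\phi_2)$, and let $T$ be simple with $T_\psi\neq 0$. Then $T$ has the $r$ distinct weights $(\psi_1,\ell^b\phi_2)$. If $\ell\psi_1\neq\psi_1$, it has a further weight, so $\dim T>r$. If $\ell\psi_1=\psi_1$, then $g_1$ has an eigenvector $v\in T_\psi$ and the vectors $g_2^bv$ span a submodule, so $\dim T=r$. By \eqref{eq:frob} we have $\sum_T\dim T_\psi\cdot\dim T=\dim M(\psi)=r^2$. Hence $\sum_{\dim T=r}\dim T_\psi$ equals $0$ in the first case and $r$ in the second. The weights $(\phi_1,\phi_2-w)$ behave in the same way, and so
\[
\nu(S)=r\cdot\left|\{(i,w)\in\{1,2\}\times W\mid (\ell-1)\phi_i=(\ell-1)w\}\right|.
\]
By Lemma~\ref{lem:digits}(2), $\nu(S)=2r$ if and only if such a $w$ exists for both values of $i$.

Suppose this is so. After moving each $\phi_i$ within its orbit we have $(\ell-1)\phi_i=(\ell-1)c_i$ with $1\leq c_i<\ell$. By \eqref{eq:ext}, $\dim\Ext_B^1(S,S)$ is the number of pairs $(i,a)$ with $0\leq a<r$ and $\phi_i-\ell^{-a}\phi_i\in W$. Multiplying by $\ell^a$ turns this condition into $(\ell^a-1)c_i\in W$. By Lemma~\ref{lem:digits}(1) there are two such pairs if and only if $c_1=c_2=1$.
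\end{proof}

\section{The algebra $\Lambda_q$}\label{sec:lambda}

We first fix generators of $A=kN$. Let $e_\mu\in kF^\times$ be the primitive idempotent belonging to $\mu\in X$. By Maschke's theorem, $J^2(kD_0)$ has a complement in $J(kD_0)$ which is stable under $F^\times\rtimes\langle f\rangle$. The group $\langle f\rangle$ permutes its weight spaces freely, so the complement has a basis $(s_w)_{w\in W}$ which is permuted by $f$, with $s_w$ of weight $w$. The $s_w$ commute, generate $kD_0$, and satisfy
\[
s_we_\mu=e_{\mu+w}s_w.
\]
Their sum $s$ is fixed by $f$. The elements $e_\mu$ and $s_we_\mu$ form a basis of $A/J^2(kD_0)A$.

\begin{prop}\label{prop:lambda}
Let $S$ be a special $B(q)$-module. The category of $B(q)$-modules all of whose composition factors are isomorphic to $S$ is $k$-linearly equivalent to the category of $\Lambda_q$-modules.
\end{prop}

\begin{proof}
Write $S=M(\phi)$ with $\phi$ as in \eqref{eq:special}. Let $O_i$ be the orbit of $\phi_i$, and let $A_i$ be the quotient of $A$ by the $f$-stable ideal generated by the $e_\mu$ with $\mu\notin O_i$. By \eqref{eq:frob}, the modules in question are those whose weights all lie in $O_1\times O_2$. By \eqref{eq:crossed}, they are the modules for the quotient
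\[
\bar B=\bigoplus_{0\leq a,b<r} g_1^ag_2^b\,(A_1\otimes_k A_2)
\]
of $B(q)$.

Let $\mu=\ell^j\phi_i\in O_i$ and $0\leq a<r$. By Lemma~\ref{lem:digits}(1), the difference $\ell^a\mu-\mu=\ell^j(\ell^a-1)$ lies in $W$ exactly when $a=1$. Thus $w=(\ell-1)\mu$ is the unique element of $W$ with $\mu+w\in O_i$, and $s_we_\mu=0$ in $A_i$ for all other $w$. Now suppose that $s_{w'}s_we_\mu\neq 0$ in $A_i$. As $s_w$ and $s_{w'}$ commute, $w=w'=(\ell-1)\mu$. But also $s_{w'}e_{\mu+w}\neq 0$, so $w'=(\ell-1)\ell\mu=\ell w$. This is impossible, since $w$ is regular.

Hence $A_i$ is a quotient of $A/J^2(kD_0)A$. It is obtained by discarding the basis elements $e_\mu$ with $\mu\notin O_i$, and the $s_we_\mu$ with $\mu\notin O_i$ or $\mu+w\notin O_i$. So the elements $e_\mu$ and $se_\mu$ with $\mu\in O_i$ form a basis of $A_i$, and in $A_i$ we have
\[
s^2=0,\qquad se_\mu=e_{\ell\mu}s.
\]

In $\bar B$ put $x=g_1^{-1}(s\otimes 1)$ and $y=g_2^{-1}(1\otimes s)$. The elements $s\otimes1$ and $1\otimes s$ commute with each other and with $H$, and $g_1^{-1}g_2^{-1}=qg_2^{-1}g_1^{-1}$. Therefore
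\[
x^2=y^2=0,\qquad xy=qyx.
\]
For $\psi\in O_1\times O_2$ write $e_\psi=e_{\psi_1}\otimes e_{\psi_2}$. Since $g_1e_\psi=e_{(\ell\psi_1,\psi_2)}g_1$, the element $x$ commutes with $e_\psi$, and similarly so does $y$. The algebra $\bar B$ has the basis
\[
g_1^ag_2^b\,u\,e_\psi\qquad (0\leq a,b<r,\quad u\in\{1,x,y,xy\},\quad \psi\in O_1\times O_2).
\]
As $\phi_1$ and $\phi_2$ are regular, multiplying by $e_\phi$ on both sides fixes the four basis elements with $\psi=\phi$ and $a=b=0$, and annihilates the others. Thus $e_\phi\bar Be_\phi\cong\Lambda_q$. The $H$-conjugates of $e_\phi$ sum to $1$ in $\bar B$, so $\bar B$ is Morita equivalent to $e_\phi\bar Be_\phi$.
\end{proof}

We include the proof of the following standard fact.

\begin{lemma}\label{lem:parameter}
Let $q,q'\in k^\times$ with $q\neq-1$. If $\Lambda_q$ and $\Lambda_{q'}$ are Morita equivalent, then $q'=q^{\pm1}$.
\end{lemma}

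\begin{proof}
Both algebras are local, hence basic, so there is an isomorphism $\Lambda_{q'}\to\Lambda_q$. It sends the two generators to elements of $J(\Lambda_q)$ which square to zero and are linearly independent modulo $J^2(\Lambda_q)$. Since
\[
(\alpha x+\beta y+\gamma xy)^2=\alpha\beta(q+1)yx,
\]
these images are, modulo $J^2(\Lambda_q)$, non-zero multiples of $x$ and $y$ in some order. As $J^3(\Lambda_q)=0$, we get $xy=q'yx$ or $yx=q'xy$ in $\Lambda_q$.
\end{proof}

\section{Morita equivalences}\label{sec:morita}

\begin{prop}\label{prop:morita}
Let $q$ and $q'$ be primitive $r$th roots of unity in $k$. Then $B(q)$ and $B(q')$ are Morita equivalent precisely when $q'=q^{\pm1}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:special} there is a special $B(q)$-module $S$. By Lemma~\ref{lem:dim} a Morita equivalence sends it to a special $B(q')$-module $S'$. It also matches the modules with all composition factors $S$ with those with all composition factors $S'$. So $\Lambda_q$ and $\Lambda_{q'}$ are Morita equivalent by Proposition~\ref{prop:lambda}. Since $r\geq3$ we have $q\neq-1$, and Lemma~\ref{lem:parameter} gives $q'=q^{\pm1}$.

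Conversely, $G$ has an automorphism which interchanges the two copies of $N$, interchanges $g_1$ and $g_2$, and inverts $z$. It maps $B(q)$ onto $B(q^{-1})$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\ell$ be any prime and $n\geq 1$. Take $r=\ell^n+1$, and let $q\in k$ be a primitive $r$th root of unity. Then $\mf(B(q))=n$.
\end{thm}

\begin{proof}
The integer $r$ is at least $3$ and prime to $\ell$, as required in \S\ref{sec:setup}. The block idempotent of $B(q)$ is $r^{-1}\sum_{j=0}^{r-1}q^{-j}z^j$. Raising its coefficients to the power $\ell^m$ shows that $B(q)^{(\ell^m)}\cong B(q^{\ell^m})$. By Proposition~\ref{prop:morita}, $\mf(B(q))$ is therefore the least $m\geq 1$ with $\ell^m\equiv\pm1\pmod r$. This congruence holds for $m=n$. It fails for $1\leq m<n$, because then $0<\ell^m-1<\ell^m+1<r$.
\end{proof}

\begin{remark}
A Morita equivalence of blocks over $\OO$ reduces to one over $k$, and the automorphism in the proof of Proposition~\ref{prop:morita} also acts on $\OO G$. Hence the lift to $\OO$ of the block in Theorem~\ref{thm:main} has $\OO$-Morita Frobenius number $n$, which recovers the main theorem of \cite{Li} as well.
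\end{remark}

\end{document}
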